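\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CPP}{\mathbb{CPP}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{\large Completely Positive Reformulations of Quadratic and Polynomial Optimization Problems: Removing the Conditions at Infinity and Determining the Least Order}
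\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-1cm}

\begin{abstract}
\noindent
Kim, Kojima and Toh reformulated a polynomial optimization problem as a linear problem over a hyperplane section of a face of a completely positive cone. Their theorem requires a hierarchy of copositivity and two conditions at infinity. We remove both conditions at infinity by an explicit lifting that does not raise the order of the tensors. In particular, every quadratic problem with linear, binary and complementarity constraints has an exact completely positive matrix reformulation of linear size. We then prove that the remaining hypothesis cannot be dropped. Quadratic minimization over the nonnegative part of the unit sphere in $\R^5$ has no reformulation by completely positive matrices or third-order tensors, of any size, whose constraints are independent of the objective function. This answers negatively the question of whether Burer's reformulation extends to general quadratic constraints. For problems of degree at most $\tau\ge2$, the least order that always suffices is $\min\{\tau,4\}$ under the hierarchy of copositivity, and $4$ without it.
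\end{abstract}

\section{Introduction}

Many nonconvex quadratic optimization problems (QOPs) can be written exactly as linear problems over the cone of completely positive matrices. Burer \cite{Burer} obtained such a completely positive programming (CPP) reformulation for QOPs with linear and binary constraints, and with complementarity constraints on bounded variables. Extensions to further quadratic constraints and to polynomial optimization problems (POPs) followed \cite{AKK13,PVZ}. Kim, Kojima and Toh \cite{KKT} explained these results geometrically: the constraints cut out a face of a completely positive cone.

These results assume that the constraints are nonnegative in a suitable order, and that the problem behaves well at infinity. The purpose of this paper is to determine \emph{which of these assumptions are needed when additional variables are allowed}.

\subsection{The framework and the main theorem}

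We consider the POP
\begin{equation}\label{eq:POP}
\zeta^*=\inf\{f_0(w): w\in S\},\qquad
S=\{w\in\R^n_+: f_p(w)=0\ (p=1,\dots,m)\},
\end{equation}
where $m\ge1$ and the $f_p$ are real polynomials of degree at most $\tau$, with $\tau\ge2$. It is a QOP if $\tau=2$. For a given $d\ge\tau$, let $\bar f_p(x_0,w)$ be the form of degree $d$ with $\bar f_p(1,w)=f_p(w)$. Put $S_0=\widetilde S_0=\R^n_+$ and
\[
S_p=\{w\in S_{p-1}:f_p(w)=0\},\qquad
\widetilde S_p=\{w\in\widetilde S_{p-1}:\bar f_p(0,w)=0\}.
\]
The completely positive cone of \emph{order} $d$ and \emph{size} $N$, denoted by $\CPP^{N,d}$, is the convex hull of $\{u^{\otimes d}:u\in\R^N_+\}$. For $d=2$ it is the cone of completely positive matrices. We identify a form $g$ of degree $d$ with the symmetric tensor satisfying $\ip{g}{u^{\otimes d}}=g(u)$.

Theorems 5.2 and 5.3 of \cite{KKT} reformulate a feasible POP \eqref{eq:POP} over a face of $\CPP^{1+n,d}$, with $d$ even, under the hierarchy of copositivity and two conditions at infinity:

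\medskip\noindent
{\bf Condition H:} $f_p\ge0$ on $S_{p-1}$ $(p=1,\dots,m)$.

\smallskip\noindent
{\bf Condition H$_\infty$:} $\bar f_p(0,\cdot)\ge0$ on $\widetilde S_{p-1}$ $(p=1,\dots,m)$.

\smallskip\noindent
{\bf Condition II$_\infty$:} $\bar f_0(0,\cdot)\ge0$ on $\widetilde S_m$.

\medskip\noindent
As noted in \cite{KKT}, the conditions can be forced by squaring the constraints and increasing $d$. For a QOP this replaces matrices by tensors of order four. To ask whether such an increase is necessary, we use the following notion.

\begin{definition}\label{def:ref}
A \emph{CPP reformulation of order $d$} of the pair $(S,\tau)$ consists of a size $N$, an affine space $\LL$ of symmetric tensors, and a linear map $f\mapsto Q_f$ such that
\[
\inf\{f(w):w\in S\}=\inf\{\ip{Q_f}{X}:X\in\CPP^{N,d}\cap\LL\}
\]
for every polynomial $f$ of degree at most $\tau$. It is \emph{facial} if its feasible region is $\{X\in\J:\ip{u_*^d}{X}=1\}$ for a face $\J$ of $\CPP^{N,d}$ and a coordinate $u_*$.
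\end{definition}

Thus the constraints may depend on $S$ in any way, and the objective function enters linearly, as it does in \cite{AKK13,Burer,KKT,PVZ}. Some requirement of this kind is indispensable, since any single real number is the value of a linear program.

\begin{theorem}\label{th:main}
Let $S$ be the feasible region of POP \eqref{eq:POP}.
\begin{description}
\item[(i)] Under Condition H alone, $(S,\tau)$ has an explicit facial reformulation of every order $d\ge\tau$, with size $(m+1)(n+1)$ and $m+2$ linear equations. If $d\le3$, it also has one of size $2n+3$.
\item[(ii)] With no assumption, $(S,\tau)$ has a facial reformulation of order $4$.
\item[(iii)] If $S=\{w\in\R^5_+:w^Tw=1\}$, then $(S,2)$ has no CPP reformulation of order $2$ or $3$, facial or not, of any size.
\item[(iv)] If $S=\{w\in\R^6_+:\sum_iw_i=1\}$, then $(S,3)$ has no CPP reformulation of order $2$, facial or not, of any size.
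\end{description}
\end{theorem}

The sets in (iii) and (iv) satisfy Condition H when they are described by $(w^Tw-1)^2=0$ and $(\sum_iw_i-1)^2=0$, respectively. Hence the least order $d\ge2$ that suffices for all POPs of degree at most $\tau$ is as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $\tau=2$ & $\tau=3$ & $\tau\ge4$\\ \hline
POPs satisfying Condition H & 2 & 3 & 4\\
all POPs & 4 & 4 & 4
\end{tabular}
\end{center}

\subsection{Relations to existing works}

Condition H goes back to Arima, Kim and Kojima \cite{AKK13}. Pe\~na, Vera and Zuluaga \cite{PVZ} combined it with conditions on horizon cones. For QOPs with complementarity constraints, Bai, Mitchell and Pang \cite{BMP} replaced boundedness by a copositivity requirement on the objective function, and Bomze and Peng \cite{BP} gave conditions involving only the constraints. The later development \cite{AKK24} of the geometric framework gives exactness whenever the convex problem has a finite value. Assertion (i) needs none of these additional assumptions. It applies, for instance, to Example~\ref{ex:gap}, where the usual CPP relaxation has value $-\infty$ even after all valid linear equations are added.

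Assertion (ii) combines the observation at the end of \cite[Section 5.4]{KKT} with the standard reduction of polynomial equations to quadratic ones. We include it as the upper bound matching (iii). The new assertions are (i), (iii) and (iv).

Whether general quadratic constraints admit a CPP reformulation was left open by \cite{Burer}; the question is recorded, for example, in \cite[Section A.3.3]{Wei}. Burer and Dong \cite{BD} obtained reformulations with generalized completely positive cones, in which the orthant is replaced by second-order or semidefinite cones; see also \cite{BMP}. Assertion (iii) shows that the standard cone cannot serve this purpose.

The closest negative results concern semidefinite programs. Scheiderer \cite{Sch} found convex semialgebraic sets without semidefinite lifts. Bodirsky, Kummer and Thom \cite{BKT} proved that the copositive cone of size at least five is such a set, and Nishijima \cite{Nis} extended this to copositive and completely positive cones over symmetric cones of rank at least five. These results do not exclude lifts by the completely positive cone itself. Our proof takes from \cite{Sch} the idea of working infinitesimally near a general point, and from \cite{BKT} the use of Hahn series and of the Horn form with fractional exponents. Its duality step is the usual one for cone lifts \cite{GPT}. The new ingredient is Theorem~\ref{th:nec}, which uses the faces of $\CPP^{N,d}$ for $d\le3$ to track the sign constraints that survive in the limit.

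\subsection{Outline of the paper}

Section 2 collects properties of faces. Section 3 proves (i) and (ii) of Theorem~\ref{th:main}. Section 4 derives a necessary condition for a reformulation of order two or three. Section 5 applies it to two examples, proving (iii) and (iv). Section 6 contains concluding remarks.

\section{Preliminaries}

\subsection{Notation and symbols}

We write $e$ for a vector of ones, $e_i$ for a unit vector, and $\R^N_{++}$ for the open positive orthant. The coordinates of $\R^{1+n}$ are indexed from $0$. For an index set $I$, let $\Omega_I$ be the set of nonnegative vectors whose support is exactly $I$. The infimum over the empty set is $+\infty$. A \emph{generalized polynomial} is a finite real linear combination of monomials with rational exponents, regarded as a function on the open positive orthant. Distinct monomials are linearly independent there.

A convex subcone $\J$ of $\CPP^{N,d}$ is a \emph{face} if a sum of elements of $\CPP^{N,d}$ lies in $\J$ only when every summand does. We put
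\[
Z(\J)=\{u\in\R^N_+:u^{\otimes d}\in\J\}.
\]
Every element of a face $\J$ is then a finite sum of tensors $u^{\otimes d}$ with $u\in Z(\J)$.

\begin{remark}\label{rem:general}
The product $\CPP^{N,d}\times\CPP^{N',d}$ is a linear image of $\CPP^{N+N',d}$, by taking diagonal blocks. The cone $\CPP^{N,2}$ is the image of $\CPP^{N,3}$ under contraction with $e$. The positive semidefinite cone is the image of $\CPP^{2N,2}$ under $X\mapsto(I,-I)X(I,-I)^T$. Therefore (iii) and (iv) of Theorem~\ref{th:main} also exclude reformulations with several completely positive blocks of the stated orders, together with linear inequalities, second-order cone constraints and semidefinite constraints.
\end{remark}

\subsection{Faces and exactness}

Given forms $g_0,\dots,g_s$ of degree $d$, put $Z_{-1}=\R^N_+$ and $Z_p=\{u\in Z_{p-1}:g_p(u)=0\}$. We call the sequence \emph{hierarchical} if $g_p\ge0$ on $Z_{p-1}$ for every $p$.

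\begin{lemma}[{\cite[Lemmas 4.1 and 4.2]{KKT}}]\label{lem:face}
The faces of $\CPP^{N,d}$ are exactly the sets
\[
\J=\{X\in\CPP^{N,d}:\ip{g_p}{X}=0\ (p=0,\dots,s)\}
\]
with $g_0,\dots,g_s$ hierarchical. For such a face, $Z(\J)=Z_s$.
\end{lemma}

We use \cite[Theorem 3.6]{KKT} in the following form.

\begin{lemma}\label{lem:exact}
Let $\J$ be a face of $\CPP^{N,d}$, $u_*$ a coordinate, and $Q$ a form of degree $d$. Assume that
\begin{description}
\item[(a)] $\{Q(u):u\in Z(\J),\ u_*=1\}=f_0(S)$;
\item[(b)] if $\zeta^*$ is finite, then $Q(u)\ge0$ for every $u\in Z(\J)$ with $u_*=0$.
\end{description}
Then $\zeta^*=\inf\{\ip{Q}{X}:X\in\J,\ \ip{u_*^d}{X}=1\}$.
\end{lemma}

\begin{proof}
If $S=\emptyset$, then $u_*=0$ on $Z(\J)$ by (a), and both sides are $+\infty$. Otherwise (a) shows that the right side is at most $\zeta^*$, so we may assume that $\zeta^*$ is finite. By (a), (b) and homogeneity, $Q(u)\ge\zeta^*u_*^d$ on $Z(\J)$. Summing gives $\ip{Q}{X}\ge\zeta^*\ip{u_*^d}{X}$ on $\J$.
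\end{proof}

\subsection{Faces in orders two and three}

By a \emph{relatively open cone} we mean a nonempty convex set that is open in its linear span and closed under multiplication by positive scalars.

\begin{lemma}\label{lem:zeros}
Let $d\in\{2,3\}$.
\begin{description}
\item[(i)] Let $g$ be a form of degree $d$ that is nonnegative on a relatively open cone $\Omega$. If $Y=\{u\in\Omega:g(u)=0\}$ is nonempty, then $Y=\Omega\cap\spn Y$. In particular, $Y$ is a relatively open cone.
\item[(ii)] If $\J$ is a face of $\CPP^{N,d}$, then each nonempty set $Z(\J)\cap\Omega_I$ equals $V_I\cap\Omega_I$ for a linear subspace $V_I$.
\end{description}
\end{lemma}

\begin{proof}
(i) Let $u,u'\in Y$. The polynomial $t\mapsto g(u+t(u'-u))$ is nonnegative on an open interval containing $[0,1]$, so it has double roots at $0$ and $1$. Since its degree is at most three, it is zero. Thus $Y$ contains every point of $\Omega$ on a line through two distinct points of $Y$, and in particular $Y$ is convex. Its affine hull is $\spn Y$, because $Y$ is closed under positive scaling. Let $u$ be a relative interior point of $Y$ and $u\ne y\in\Omega\cap\spn Y$. The segment from $u$ to $y$ contains a second point of $Y$, so $y\in Y$.

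(ii) Represent $\J$ as in Lemma~\ref{lem:face}, and apply (i) to $g_0,\dots,g_s$ in turn, starting with $\Omega=\Omega_I$.
\end{proof}

\section{Reformulations without conditions at infinity}

\subsection{A lifting that preserves the order}

A solution $(0,r)$ of the homogenized constraints need not be the direction of any half-line in $S$. This is why conditions at infinity arise. We attach to each vector a second vector that supplies the starting point of such a half-line. The second vector may itself lie at infinity when the first is zero, so we repeat the construction, with one constraint fewer at each further step.

Let $d\ge\tau$ and $N=(m+1)(n+1)$. Write $u=(u^1,\dots,u^{m+1})\in\R^N$ with $u^k\in\R^{1+n}$, and put $x=u^{m+1}$. Define the following forms of degree $d$:
\begin{align*}
g_0(u)&=(e^Tu)^{d-2}\sum_{k=1}^m\bigl(u^k_0-e^Tu^{k+1}\bigr)^2,\\
g_p(u)&=\sum_{k=p}^m\sum_{j=0}^d\bar f_p(u^k+ju^{k+1})\qquad(p=1,\dots,m).
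\end{align*}

\begin{lemma}\label{lem:chain}
Assume Condition H. Then $g_0,\dots,g_m$ is hierarchical. For $p=0,\dots,m$, the set $Z_p$ consists of the $u\in\R^N_+$ such that
\begin{align}
&u^k_0=e^Tu^{k+1}\quad(k=1,\dots,m),\label{eq:link}\\
&\bar f_i\text{ vanishes on }\spn\{u^k,u^{k+1}\}\quad(1\le i\le p,\ i\le k\le m).\label{eq:span}
\end{align}
\end{lemma}

\begin{theorem}\label{th:lift}
Assume Condition H. Then $\J=\{X\in\CPP^{N,d}:\ip{g_p}{X}=0\ (p=0,\dots,m)\}$ is a face of $\CPP^{N,d}$, and for every $f_0$ of degree at most $d$,
\[
\zeta^*=\inf\{\ip{\bar f_0(x)}{X}:X\in\J,\ \ip{x_0^d}{X}=1\}.
\]
This includes the cases $\zeta^*=\pm\infty$.
\end{theorem}

The following example shows that the additional variables are needed.

\begin{example}\label{ex:gap}
Let $w=(z,y)\in\R^3_+\times\R^3_+$, $m=1$, $d=2$, and
\[
f_1=(e^Tz-1)^2+z^Ty,\qquad f_0=y^Ty-2(y_1y_2+y_1y_3+y_2y_3).
\]
Condition H holds. At each feasible point some $y_i$ vanishes, and $f_0$ is the square of the difference of the other two. Hence $\zeta^*=0$.

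For $a\in\R^3_+$, let $D(a)=(0,0,a)^{\otimes2}$, where $x_0=0$ and $z=0$. Suppose that $\ip{P}{X}=\beta$ holds for all $X=(1,w)^{\otimes2}$ with $w\in S$. If $a$ has a zero entry, then $S$ contains a half-line with direction $(0,a)$, so $\ip{P}{D(a)}=0$. Since $D(e)=\sum_{i<j}D(e_i+e_j)-\sum_iD(e_i)$, we also have $\ip{P}{D(e)}=0$. But $\ip{\bar f_0}{D(e)}=-3$. Thus the CPP relaxation of size $7$ has value $-\infty$, whichever valid equations it includes. Theorem~\ref{th:lift} gives an exact reformulation of size $14$.

If we add the constraint $f_2=0$ with $f_2=f_0$, then Condition H$_\infty$ fails. Condition H still holds, and the theorem still applies.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The form $g_0$ is nonnegative on $\R^N_+$, and its zeros there are described by \eqref{eq:link}. Let $p\ge1$, assume the description of $Z_{p-1}$, and let $u\in Z_{p-1}$. We claim that
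\begin{equation}\label{eq:claim}
\bar f_p(\alpha u^k+\beta u^{k+1})\ge0\quad\text{if }\ \alpha,\beta\ge0,\ \ \max\{1,p-1\}\le k\le m,\ \ u^{k+1}\ne0.
\end{equation}
Indeed, $u^k_0>0$ by \eqref{eq:link}, and $\bar f_1,\dots,\bar f_{p-1}$ vanish on $\spn\{u^k,u^{k+1}\}$. For $\alpha>0$, the vector $\alpha u^k+\beta u^{k+1}$ is therefore a positive multiple of $(1,w)$ with $w\in S_{p-1}$, and Condition H applies. The case $\alpha=0$ follows by continuity.

Consider a term $\bar f_p(u^k+ju^{k+1})$ of $g_p(u)$, where $k\ge p$. It is nonnegative by \eqref{eq:claim} if $u^{k+1}\ne0$, and it is zero if $u^k=u^{k+1}=0$. Suppose that $u^{k+1}=0\ne u^k$. If $k\ge2$, the term is nonnegative by \eqref{eq:claim} with $k-1$ in place of $k$. If $k=1$, then $p=1$, and $\bar f_1\ge0$ on $\R^{1+n}_+$ by Condition H and continuity.

Hence $g_p(u)\ge0$, with equality iff every term vanishes. In that case, for each $k\ge p$, the polynomial $t\mapsto\bar f_p(u^k+tu^{k+1})$ has $d+1$ roots and is zero. By homogeneity and continuity, $\bar f_p$ vanishes on $\spn\{u^k,u^{k+1}\}$. Conversely, \eqref{eq:span} implies $g_p(u)=0$.
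\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
By Lemmas~\ref{lem:face} and~\ref{lem:chain}, $\J$ is a face with $Z(\J)=Z_m$. We verify the assumptions of Lemma~\ref{lem:exact} with $u_*=x_0$ and $Q=\bar f_0(x)$.

(a) If $u\in Z_m$ and $x=(1,w)$, then $w\in S$ by \eqref{eq:span} with $k=m$. Conversely, for $w\in S$ the vectors $u^k=(1+e^Tw)^{m+1-k}(1,w)$ satisfy \eqref{eq:link} and \eqref{eq:span}, and $x=(1,w)$.

(b) Let $u\in Z_m$ and $x=(0,r)$. We may assume $r\ne0$. By \eqref{eq:link}, $u^m$ is a positive multiple of some $(1,v)$. By \eqref{eq:span}, $v+tr\in S$ for all $t\ge0$. The polynomial $t\mapsto f_0(v+tr)$ has degree at most $d$, and its coefficient of $t^d$ is $\bar f_0(0,r)$. If $\zeta^*$ is finite, this coefficient is nonnegative.
\end{proof}

\begin{corollary}
Every QOP in $n$ nonnegative variables with linear equations, complementarity constraints $w_jw_k=0$, and $q$ binary variables has a facial reformulation by completely positive matrices of size $2(n+q+1)$, with three linear equations.
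\end{corollary}

\begin{proof}
Replace each condition $w_i\in\{0,1\}$ by $w_i+w_i'=1$ and $w_iw_i'=0$, with a new variable $w_i'\ge0$. Let $f_1$ be the sum of the squared residuals of the linear equations and of the complementarity products. It is nonnegative on the orthant, so Theorem~\ref{th:lift} applies with $m=1$ and $d=2$.
\end{proof}

\subsection{Size and scope in orders two and three}

For $d\le3$, a sufficiently large constant makes the size independent of $m$. The next theorem completes the proof of Theorem~\ref{th:main}(i).

\begin{theorem}
Assume Condition H and $\tau\le d\le3$. Then $(S,\tau)$ has a facial reformulation of order $d$ and size $2n+3$.
\end{theorem}

\begin{proof}
Let $0\in I\subset\{0,\dots,n\}$. By Condition H, we can apply Lemma~\ref{lem:zeros}(i) to $\bar f_1,\dots,\bar f_m$ in turn, starting with $\Omega_I$. It follows that the points of $S$ with a given support form a convex set. Choose one point $v$ from each of these finitely many sets that is nonempty, and choose $M>0$ with $1+e^Tv\le M$ for all chosen points.

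In the variables $(u,x,s)\in\R^{1+n}_+\times\R^{1+n}_+\times\R_+$, define
\begin{align*}
g_0&=(e^Tu+e^Tx+s)^{d-2}\bigl((u_0-e^Tx)^2+(e^Tu+s-Mu_0)^2\bigr),\\
g_p&=\textstyle\sum_{j=0}^d\bar f_p(u+jx)\qquad(p=1,\dots,m).
\end{align*}
Every nonzero point of $Z_0$ has $u_0>0$. If $\bar f_1,\dots,\bar f_{p-1}$ vanish on $\spn\{u,x\}$ at such a point, then every term of $g_p$ is nonnegative by Condition H. By induction, as in Lemma~\ref{lem:chain}, the sequence is hierarchical, and $Z_p$ consists of the points of $Z_0$ for which $\bar f_1,\dots,\bar f_p$ vanish on $\spn\{u,x\}$.

Given $w\in S$, let $v$ be the chosen point with the same support. The segment from $v$ to $w$ lies in $S$, so $\bar f_1,\dots,\bar f_m$ vanish on $\spn\{(1,v),(1,w)\}$. With $\theta=1+e^Tw$, the point
\[
u=\theta(1,v),\qquad x=(1,w),\qquad s=\theta(M-1-e^Tv)
\]
lies in $Z_m$. The other inclusion in (a) of Lemma~\ref{lem:exact}, and assumption (b), follow as in the proof of Theorem~\ref{th:lift}, with $u$ in place of $u^m$.
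\end{proof}

We can also identify the sets that faces of these orders describe.

\begin{corollary}
For a nonempty set $S\subset\R^n_+$, the following are equivalent.
\begin{description}
\item[(a)] $S$ is a finite union of polyhedra.
\item[(b)] $S=\{w:(1,w,w')\in Z(\J)\text{ for some }w'\}$ for a face $\J$ of some $\CPP^{N,d}$ with $d\in\{2,3\}$.
\item[(c)] Assertion {\rm(b)} holds with $d=2$ and a face that gives a facial reformulation of $(S,2)$.
\end{description}
\end{corollary}

\begin{proof}
Clearly (c) implies (b). Under (b), the closed set $Z(\J)$ is the union of the closures of the sets $V_I\cap\Omega_I$ of Lemma~\ref{lem:zeros}(ii). These closures are polyhedral, so (a) follows. Finally, let $S=\bigcup_k\{w\ge0:A_kw\le b_k\}$. Then $S$ is the projection of the set of nonnegative zeros of
\[
f_1(w,z,r,s)=(e^Tz-1)^2+\sum_k\|A_kw+s^k-r^k-b_k\|^2+\sum_kz_k\,e^Tr^k.
\]
Since $f_1$ is nonnegative on the orthant, Theorem~\ref{th:lift} and part (a) of its proof give (c).
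\end{proof}

\subsection{Order four}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Introduce a variable $u_\alpha$ for each exponent $\alpha\in\mathbb Z^n_+$ with $|\alpha|\le\tau$. Let $\ell_p(u)$ be the linear form obtained from $f_p$ by replacing each $w^\alpha$ by $u_\alpha$. For $|\alpha|\ge2$, choose an index $i(\alpha)$ with $\alpha_{i(\alpha)}>0$. The quartic form
\[
g_0(u)=\sum_{|\alpha|\ge2}\bigl(u_0u_\alpha-u_{e_{i(\alpha)}}u_{\alpha-e_{i(\alpha)}}\bigr)^2+\sum_{p=1}^mu_0^2\,\ell_p(u)^2
\]
is nonnegative, so it defines a face $\J$. The points of $Z(\J)$ with $u_0=1$ are exactly the vectors $(w^\alpha)_\alpha$ with $w\in S$. Lemma~\ref{lem:exact} applies with $Q=u_0^3\,\ell_0(u)$, which vanishes when $u_0=0$.
\end{proof}

\section{A necessary condition for orders two and three}

Throughout this section, $S\subset\R^n$ is a nonempty semialgebraic set, and $(N,\LL,Q)$ is a CPP reformulation of $(S,\tau)$ of order $d\in\{2,3\}$. It need not be facial.

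\subsection{Consequences of exactness}

Put $F=\CPP^{N,d}\cap\LL$, which is nonempty. Let $\J$ be the smallest face containing $F$, and let $Z=Z(\J)$. Let $\rho$ be the dimension of the space of symmetric tensors, and define
\[
\mu(w)=(w^\alpha)_{|\alpha|\le\tau},\qquad \pi(X)=(\ip{Q_{w^\alpha}}{X})_{|\alpha|\le\tau}.
\]

\begin{lemma}\label{lem:three}
The following assertions hold.
\begin{description}
\item[(i)] For every $w\in S$ and $\delta>0$, there are $a^1,\dots,a^\rho\ge0$ such that $X=\sum_r(a^r)^{\otimes d}$ lies in $\LL$ and $\|\pi(X)-\mu(w)\|_\infty\le\delta$.
\item[(ii)] If $a^1,\dots,a^\rho\ge0$ and $\sum_r(a^r)^{\otimes d}\in\LL$, then every $a^r$ lies in $Z$.
\item[(iii)] If $f$ has degree at most $\tau$ and is nonnegative on $S$, then there are $c\ge0$ and a form $g$ of degree $d$, nonnegative on $Z$, such that $\ip{Q_f}{X}=c+\ip{g}{X}$ for all $X\in\LL$.
\end{description}
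\end{lemma}

\begin{proof}
(i) Every linear function has the same infimum on $\mu(S)$ as on the convex set $\pi(F)$. By separation, $\mu(S)$ lies in the closure of $\pi(F)$. Carath\'eodory's theorem bounds the number of summands by $\rho$.

(ii) This holds because $\J$ is a face containing $F$.

(iii) Write $\LL=\{X:\mathcal AX=b\}$. We have $F=\J\cap\LL$, and $\LL$ meets the relative interior of $\J$ by minimality of $\J$. The value $c=\inf_F\ip{Q_f}{X}=\inf_Sf$ is finite and nonnegative. Conic duality under this Slater condition gives $y$ with $b^Ty=c$ such that $g=Q_f-\mathcal A^*y$ is nonnegative on $\J$.
\end{proof}

\subsection{Hahn series}

Order $\Q^{1+\ell}$ lexicographically, with coordinates indexed by $0,\dots,\ell$. Let $\HH$ be the field of formal series $a=\sum_\gamma a_\gamma t^\gamma$ with real coefficients and well-ordered support in $\Q^{1+\ell}$. It is a real closed field; see \cite[Section 2]{BKT}. The valuation $\val a$ of $a\ne0$ is the least exponent in its support, and $a>0$ iff the coefficient at that exponent is positive. The elements $t_i=t^{e_i}$ are positive infinitesimals, and $t_i$ is smaller than every power of $t_{i+1}$.

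We write $o(1)$ for an element that is zero or has positive valuation. An element bounded in absolute value by a real number has the form $\st(a)+o(1)$ with $\st(a)\in\R$. On these elements, $\st$ preserves sums, products and weak inequalities. For $\lambda\in\R^{1+\ell}_{++}$, the map
\[
\sigma_\lambda\Bigl(\sum a_\gamma t^\gamma\Bigr)=\sum a_\gamma\lambda^\gamma t^\gamma
\]
is a field automorphism that fixes $\R$ and preserves the order and the valuation. We apply it to vectors and tensors entrywise.

Fix a countable real closed field $\Bbbk\subset\R$ containing the finitely many coefficients that describe $S$, $\LL$ and $Q$. For a real closed extension $K$ of $\Bbbk$, let $S(K)$ be the set defined over $K$ by the description of $S$. We use the same notation for other semialgebraic sets.

Tarski's transfer principle \cite{BCR} states that a first-order sentence with coefficients in a real closed field has the same truth value in all real closed extensions of that field. Hence Lemma~\ref{lem:three}(i) holds over every real closed extension of $\Bbbk$. Since $Z$ is semialgebraic, Lemma~\ref{lem:three}(ii), (iii) and the description of $Z$ in Lemma~\ref{lem:zeros}(ii) hold over $\HH$. In (iii), the number $c$ and the coefficients of $f$ and $g$ then lie in $\HH$.

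\subsection{Passing to monomials}

For a finite set $E\subset\Q^{1+\ell}$, let $\lambda^E=(\lambda^\gamma)_{\gamma\in E}\in\R^E$.

\begin{theorem}\label{th:nec}
Let $K$ be a real closed subfield of $\HH$ containing $\Bbbk$ and $t_0$. Let $\Lambda=\val(K\setminus\{0\})$ and $\hat w\in S(K)$. Let $f$ be a polynomial of degree at most $\tau$, nonnegative on $S(\HH)$, whose coefficients are real Laurent polynomials in $t_1,\dots,t_\ell$. Assume that
\[
f(\sigma_\lambda\hat w)=\varphi(\lambda)+o(1)\qquad(\lambda\in\R^{1+\ell}_{++})
\]
for a real-valued function $\varphi$. Then there are a real number $c_0\ge0$, finitely many finite sets $E_r\subset\Q^{1+\ell}$, and real forms $\psi_r$ of degree $d$ on $\R^{E_r}$ such that
\begin{equation}\label{eq:rep}
\varphi(\lambda)=c_0+\sum_r\psi_r(\lambda^{E_r})\qquad(\lambda\in\R^{1+\ell}_{++}),
\end{equation}
and each $\psi_r$ is nonnegative on
\[
U_r=\{\xi\in\R^{E_r}:\xi_\gamma>0\text{ for all }\gamma\in E_r\cap\Lambda\}.
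\]
\end{theorem}

The important point is that the variables $\xi_\gamma$ with $\gamma\notin\Lambda$ carry no sign constraint.

\begin{proof}
\emph{Step 1: an identity up to infinitesimals.}
Apply Lemma~\ref{lem:three}(i) over $K$ to $\hat w$ and $\delta=t_0$. We obtain nonnegative vectors $a^r\in K^N$ and $X=\sum_r(a^r)^{\otimes d}$. Discard the zero vectors. By Lemma~\ref{lem:three}(ii), each $a^r$ lies in $Z(\HH)$. Since $\LL$ and $\pi$ have real coefficients,
\[
\sigma_\lambda X\in\LL(\HH),\qquad\|\pi(\sigma_\lambda X)-\mu(\sigma_\lambda\hat w)\|_\infty\le\lambda_0t_0.
\]
The product of $t_0$ with any coefficient of $f$ is $o(1)$. Thus $\ip{Q_f}{\sigma_\lambda X}=f(\sigma_\lambda\hat w)+o(1)$. Apply Lemma~\ref{lem:three}(iii) over $\HH$ to $f$. It gives $c\ge0$ and a form $g$, nonnegative on $Z(\HH)$, both independent of $\lambda$, such that
\begin{equation}\label{eq:approx}
\varphi(\lambda)+o(1)=c+\sum_rg(\sigma_\lambda a^r).
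\end{equation}

\emph{Step 2: a change of coordinates.}
Fix $r$, and consider the real linear span of the entries of $a^r$ in $\HH$. Gaussian elimination on leading terms gives a basis of this space with distinct valuations. We write it as $b_\gamma=t^\gamma(1+o(1))$, $\gamma\in E_r$. Then $a^r=\sum_{\gamma\in E_r}b_\gamma v_\gamma$ with $v_\gamma\in\R^N$. Define
\[
A_r(\xi)=\sum_{\gamma\in E_r}\xi_\gamma t^\gamma v_\gamma,\qquad G_r(\xi)=g(A_r(\xi)).
\]
We claim that $A_r(\xi)\in Z(\HH)$, and hence $G_r(\xi)\ge0$, for every $\xi\in U_r$.

Let $I$ be the support of $a^r$, so that $a^r\in V_I(\HH)$. The $b_\gamma$ are linearly independent over $\R$. Hence every homogeneous real linear equation satisfied by $a^r$ is satisfied by each $v_\gamma$. It follows that $A_r(\xi)$ lies in $V_I(\HH)$ and vanishes outside $I$. For $i\in I$, let $\gamma$ be the least exponent with $(v_\gamma)_i\ne0$. The leading term of $a^r_i$ is $(v_\gamma)_it^\gamma$. Since $a^r_i$ is a positive element of $K$, we have $(v_\gamma)_i>0$ and $\gamma\in\Lambda$. Therefore $\xi_\gamma>0$, and $A_r(\xi)_i$ has the positive leading term $\xi_\gamma(v_\gamma)_it^\gamma$. Thus $A_r(\xi)\in(V_I\cap\Omega_I)(\HH)\subset Z(\HH)$, as claimed.

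Since $t^{-\gamma}\sigma_\lambda b_\gamma=\lambda^\gamma+o(1)$, identity \eqref{eq:approx} becomes
\begin{equation}\label{eq:approx2}
\varphi(\lambda)+o(1)=c+\sum_rG_r\bigl(\lambda^{E_r}+o(1)\bigr).
\end{equation}

\emph{Step 3: the coefficients are bounded.}
Let $\kappa\in\HH$ be the maximum of $1$, $c$, and the absolute values of all coefficients of all $G_r$. Put $\bar c=\st(c/\kappa)$, and let $\bar G_r$ be obtained by applying $\st$ to the coefficients of $G_r/\kappa$. Then $\bar c\ge0$ and $\bar G_r\ge0$ on $U_r$. From \eqref{eq:approx2},
\begin{equation}\label{eq:limit}
\st(1/\kappa)\,\varphi(\lambda)=\bar c+\sum_r\bar G_r(\lambda^{E_r}).
\end{equation}
Suppose that $\st(1/\kappa)=0$. Since $\lambda^{E_r}\in U_r$, every term on the right is nonnegative and so vanishes for all $\lambda$. The vectors $\lambda^{E_r}$ span $\R^{E_r}$, because distinct monomials are linearly independent. By Lemma~\ref{lem:zeros}(i), $\bar G_r$ vanishes on the whole open set $U_r$. Hence $\bar c=0$ and $\bar G_r=0$ for all $r$. But $\kappa\ne1$, so $\bar c$ or a coefficient of some $\bar G_r$ equals $\pm1$, a contradiction. Therefore $\st(1/\kappa)>0$, and dividing \eqref{eq:limit} by this number gives \eqref{eq:rep}.
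\end{proof}

\section{Applying Theorem~\ref{th:nec} to two examples}

Both examples use the Horn form
\[
h(x)=(x_1+\dots+x_5)^2-4(x_1x_2+x_2x_3+x_3x_4+x_4x_5+x_5x_1),
\]
which is nonnegative on $\R^5_+$ \cite{HN}. The proof of the next lemma is the known argument of \cite{HN,PR}, reproduced in \cite[Section 3]{BKT}. We need it for a single square.

\begin{lemma}\label{lem:horn}
If $q$ is a generalized polynomial with $q^2\le h$ on $\R^5_{++}$, then the coefficients of the monomials $x_1,\dots,x_5$ in $q$ are zero. Moreover, $h$ is not a sum of squares of generalized polynomials.
\end{lemma}

\begin{proof}
Since $q$ stays bounded as any one variable tends to zero, it has no negative exponents. Since $|q(sx)|\le s\sqrt{h(x)}$ for all $s>0$, it is homogeneous of degree one. Hence $P(y)=q(y_1^D,\dots,y_5^D)$ is a form of degree $D$ for some positive integer $D$. Let $c_i$ be the coefficient of $x_i$ in $q$, with indices taken modulo $5$.

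When $x_{i+2}=x_{i+3}=0$, we have $h=(x_{i-1}-x_i+x_{i+1})^2$. Thus the restriction of $P$ to $y_{i+2}=y_{i+3}=0$ vanishes at infinitely many points of the projective curve $y_{i-1}^D-y_i^D+y_{i+1}^D=0$. This curve is smooth, hence irreducible. By B\'ezout's theorem, the restriction is a scalar multiple of $y_{i-1}^D-y_i^D+y_{i+1}^D$. So $c_{i+1}=-c_i$ for every $i$, and all $c_i$ vanish because $5$ is odd.

In particular, $q$ extends continuously to $\R^5_+$ with $q(e_1)=c_1=0$. Since $h(e_1)=1$, the last assertion follows.
\end{proof}

\subsection{A QOP with one quadratic constraint}

The following theorem contains Theorem~\ref{th:main}(iii). It also covers the convex constraint $w^Tw\le1$.

\begin{theorem}
Let $S$ be a semialgebraic set with
\[
\{w\in\R^5_+:w^Tw=1\}\subset S\subset\{w\in\R^5_+:w^Tw\le1\}.
\]
Then $(S,2)$ has no CPP reformulation of order $2$ or $3$.
\end{theorem}

\begin{proof}
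Suppose that a reformulation exists, and use the notation of Section 4 with $\ell=4$.

\emph{Step 1: a general point.}
Since $\Bbbk$ is countable, some real $z\in(0,1)$ is transcendental over $\Bbbk$. Let $K$ consist of the elements of $\HH$ that are algebraic over $K'=\Bbbk(t_0,t_1,t_2,t_3,z+t_4)$. It is a real closed field. We claim that
\begin{equation}\label{eq:Lambda}
\Lambda\subset\{\gamma\in\Q^5:\gamma_4=0\}.
\end{equation}
For a nonzero univariate polynomial $P$ over $\Bbbk$, we have $P(z)\ne0$, so $\val P(z+t_4)=0$. Distinct monomials in $t_0,\dots,t_3$ have distinct valuations. Hence the valuation of every nonzero polynomial in the generators of $K'$, and so of every nonzero element of $K'$, has last coordinate zero. If $0\ne a\in K$, take a nontrivial relation $\sum_ic_ia^i=0$ with $c_i\in K'$. Two nonzero terms have the same valuation, so $(i-j)\val a=\val c_j-\val c_i$ for some $i\ne j$. This proves \eqref{eq:Lambda}.

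\emph{Step 2: the objective function.}
Define
\begin{align*}
p&=\bigl(0,0,0,z,\sqrt{1-z^2}\bigr),\\
\hat w&=\Bigl(t_1,\ t_2,\ t_3,\ z+t_4,\ \sqrt{1-t_1^2-t_2^2-t_3^2-(z+t_4)^2}\Bigr)\in S(K),\\
f(w)&=h\Bigl(\frac{w_1}{t_1},\ \frac{w_2}{t_2},\ \frac{w_3}{t_3},\ 1,\ \frac{2(1-z^2)(1-p^Tw)}{t_4^2}\Bigr).
\end{align*}
The polynomial $f$ is quadratic in $w$. It is nonnegative on $S(\HH)$, because all five arguments of $h$ are nonnegative there.

The first three entries of $\sigma_\lambda\hat w-p$ are $t_4\,o(1)$, the fourth is $\lambda_4t_4$, and the fifth is $-z(1-z^2)^{-1/2}\lambda_4t_4(1+o(1))$. Since $\sigma_\lambda\hat w$ and $p$ are unit vectors,
\[
2(1-p^T\sigma_\lambda\hat w)=\|\sigma_\lambda\hat w-p\|^2=\frac{\lambda_4^2t_4^2}{1-z^2}\,(1+o(1)).
\]
Thus Theorem~\ref{th:nec} applies with $\varphi(\lambda)=h(\lambda_1,\lambda_2,\lambda_3,1,\lambda_4^2)$.

\emph{Step 3: a Gram matrix.}
Let $\Theta$ be the finite set of nonzero numbers $\gamma_4/2$ with $\gamma\in\bigcup_rE_r$. Introduce a real variable $\eta_\theta$ for each $\theta\in\Theta$, and put $\eta_0=1$. For $y\in\R^3_{++}$, substitute
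\[
\xi_\gamma=y_1^{\gamma_1}y_2^{\gamma_2}y_3^{\gamma_3}\,\eta_{\gamma_4/2}
\]
into $c_0+\sum_r\psi_r$. The result is a polynomial of degree at most three in $(\eta_\theta)_{\theta\in\Theta}$, whose coefficients are generalized polynomials in $y$. By \eqref{eq:Lambda}, the argument of $\psi_r$ lies in $U_r$ for all real values of these variables. So the polynomial is nonnegative on all of $\R^\Theta$, and its cubic part vanishes.

It therefore equals $\eta^TB(y)\eta$, where $B(y)$ is a positive semidefinite matrix indexed by $\Theta\cup\{0\}$, with generalized polynomials as entries. Taking $\eta_\theta=s^\theta$, and $\lambda=(1,y,\sqrt s)$ in \eqref{eq:rep}, we obtain
\begin{equation}\label{eq:gram}
h(y,1,s)=\sum_{\theta,\theta'}B_{\theta\theta'}(y)\,s^{\theta+\theta'}\qquad(y\in\R^3_{++},\ s>0).
\end{equation}

\emph{Step 4: the contradiction.}
If $B_{\theta\theta}$ vanishes identically, so do its row and column, and we delete them. Let $\theta_*$ be the largest remaining index. The highest power of $s$ on the right of \eqref{eq:gram} is $s^{2\theta_*}$, with coefficient $B_{\theta_*\theta_*}(y)$. On the left it is $s^2$, with coefficient $1$. Hence $\theta_*=1$ and $B_{11}\equiv1$. Put
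\[
q(y,s)=\sum_\theta B_{1\theta}(y)s^\theta.
\]
The Cauchy--Schwarz inequality for $B(y)$ gives $q(y,s)^2\le h(y,1,s)$. Consequently the generalized polynomial
\[
\tilde q(x)=x_4\,q(x_1/x_4,\,x_2/x_4,\,x_3/x_4,\,x_5/x_4)
\]
satisfies $\tilde q^2\le h$ on $\R^5_{++}$. Its coefficient of $x_5$ is $1$, which contradicts Lemma~\ref{lem:horn}.
\end{proof}

\subsection{Cubic minimization over a simplex}

\begin{proof}[Proof of Theorem~\ref{th:main}(iv)]
Let $g(x)=x_1h(x)$, and choose $L$ with $\|\nabla g(y)\|\le L\|y\|^2$ on $\R^5$. Define the cubic polynomial
\[
\phi(x)=g(x-e)+\sqrt5\,L\,\|x-e\|^2 .
\]
Then $\phi(e)=0$. We first show that $\phi\ge0$ on $\R^5_+$. For $x\ge0$, put $y=x-e$, and let $y^+$ be its positive part. We have $\|y-y^+\|\le\sqrt5$, and every point between $y$ and $y^+$ has norm at most $\|y\|$. Since $g(y^+)\ge0$, the mean value theorem gives $g(y)\ge-\sqrt5L\|y\|^2$, as required.

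Suppose that $(S,3)$ has a reformulation of order $2$. Apply Theorem~\ref{th:nec} with $\ell=5$, $K=\HH$, and
\[
\hat w=(t_1,\dots,t_5,\ 1-t_1-\dots-t_5),\qquad f(w)=\phi(w_1/t_1,\dots,w_5/t_5).
\]
We obtain $\phi(\lambda_1,\dots,\lambda_5)=c_0+\sum_r\psi_r(\lambda^{E_r})$, where each $\psi_r$ is a quadratic form that is nonnegative on the open positive orthant. Setting $\lambda=e$ gives $c_0=0$ and $\psi_r(e)=0$. Thus $e$ is a local minimizer of $\psi_r$, and $\psi_r$ is positive semidefinite.

With $\lambda_0=1$, it follows that $\phi$ is a sum of squares of generalized polynomials. The squares of their homogeneous parts of highest degree cannot cancel. Hence the highest-degree part of $\phi$, which is $x_1h(x)$, is also such a sum. Dividing by $(x_1^{1/2})^2$, we find that $h$ is a sum of squares of generalized polynomials. This contradicts Lemma~\ref{lem:horn}.
\end{proof}

\section{Concluding remarks}

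The assumptions of the reformulation theorem in \cite{KKT} are of two different kinds. The conditions at infinity result from the choice of variables, and additional variables remove them without increasing the order. The hierarchy of copositivity reflects a limitation of the completely positive cones of orders two and three: one quadratic constraint that violates it can already force order four.

Our negative results concern exact reformulations in the sense of Definition~\ref{def:ref}. They do not address approximations, or formulations whose constraints depend on the objective function, such as those containing optimality conditions. We have not determined whether five is the least number of variables in a QOP without a CPP matrix reformulation.

\begin{thebibliography}{99}

\bibitem{AKK13} N. Arima, S. Kim and M. Kojima, A quadratically constrained quadratic optimization model for completely positive cone programming, \emph{SIAM J. Optim.} 23 (2013), 2320--2340.

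\bibitem{AKK24} N. Arima, S. Kim and M. Kojima, Further development in convex conic reformulation of geometric nonconvex conic optimization problems, arXiv:2308.05922.

\bibitem{BMP} L. Bai, J. E. Mitchell and J.-S. Pang, On conic QPCCs, conic QCQPs and completely positive programs, \emph{Math. Program.} 159 (2016), 109--136.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BKT} M. Bodirsky, M. Kummer and A. Thom, Spectrahedral shadows and completely positive maps on real closed fields, arXiv:2206.06312.

\bibitem{BP} I. M. Bomze and B. Peng, Conic formulation of QPCCs applied to truly sparse QPs, \emph{Comput. Optim. Appl.} 84 (2023), 703--735.

\bibitem{Burer} S. Burer, On the copositive representation of binary and continuous nonconvex quadratic programs, \emph{Math. Program.} 120 (2009), 479--495.

\bibitem{BD} S. Burer and H. Dong, Representing quadratically constrained quadratic programs as generalized copositive programs, \emph{Oper. Res. Lett.} 40 (2012), 203--206.

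\bibitem{GPT} J. Gouveia, P. A. Parrilo and R. R. Thomas, Lifts of convex sets and cone factorizations, \emph{Math. Oper. Res.} 38 (2013), 248--264.

\bibitem{HN} M. Hall and M. Newman, Copositive and completely positive quadratic forms, \emph{Proc. Cambridge Philos. Soc.} 59 (1963), 329--339.

\bibitem{KKT} S. Kim, M. Kojima and K.-C. Toh, A geometrical analysis of a class of nonconvex conic programs for convex conic reformulations of quadratic and polynomial optimization problems, arXiv:1901.02179. Revised version in \emph{SIAM J. Optim.} 30 (2020), 1251--1273. Statement numbers refer to the arXiv version.

\bibitem{Nis} M. Nishijima, Copositive and completely positive cones over symmetric cones of rank at least 5, arXiv:2602.23725.

\bibitem{PVZ} J. Pe\~na, J. C. Vera and L. F. Zuluaga, Completely positive reformulations for polynomial optimization, \emph{Math. Program.} 151 (2015), 405--431.

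\bibitem{PR} V. Powers and B. Reznick, A note on mediated simplices, \emph{J. Pure Appl. Algebra} 225 (2021).

\bibitem{Sch} C. Scheiderer, Spectrahedral shadows, \emph{SIAM J. Appl. Algebra Geom.} 2 (2018), 26--44.

\bibitem{Wei} W. Wei, Tutorials on advanced optimization methods, arXiv:2007.13545.

\end{thebibliography}

\end{document}
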